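# Sharp conditions for the Euler–Maruyama error limit with additive noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirokane proved a stable limit theorem at rate $n$ for the Euler error of $dX=f(X)\,dt+\sigma\,dY$, assuming that $Y$ has absolutely continuous characteristics and that $Df$ is locally Lipschitz. We replace absolute continuity by a Fourier condition, which is also necessary for continuous drivers and for drivers with independent increments. We prove the limit theorem for every $C^1$ drift for a broad class of stochastic volatility drivers, and for every locally Lipschitz drift under nondegenerate Brownian or strictly stable noise. For an initial law with a density, we determine exactly which Lévy drivers allow all locally Lipschitz drifts. For general drivers, no weaker modulus of continuity can replace the Lipschitz condition on $Df$.

## 1. Introduction

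### 1.1 The problem

We work on $[0,1]$, on a filtered space satisfying the usual conditions. Lévy processes are Lévy with respect to this filtration. Let $Y$ be a $q$-dimensional semimartingale with $Y_0=0$ and characteristics $(B,C,\nu)$, and let $\sigma\in\mathbb R^{d\times q}$. Write $[t]=\lfloor nt\rfloor/n$ and $V^{[n]}_t=V_{[t]}$. Consider
$$X_t=X_0+\int_0^tf(X_s)ds+\sigma Y_t,\qquad \hat X^n_t=X_0+\int_0^tf(\hat X^n_{[s]})ds+\sigma Y_t ,$$
and put $\bar U^n=n(X-\hat X^n)^{[n]}$. Throughout, $f$ is locally Lipschitz, $X_0$ is $\mathcal F_0$-measurable, and $X$ does not explode. Derivatives are set to zero where they do not exist.

Let $(S_p)$ enumerate the jump times of $Y$. On an extension of the space, take $G$ and $(\kappa_p)$ that are independent given $\mathcal F$. Given $\mathcal F$, the process $G$ is continuous, centered and Gaussian, with independent increments and covariance $C$, and the $\kappa_p$ are i.i.d. uniform on $[0,1]$. For locally Lipschitz $\phi$, put
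$$Z^\phi_t=\frac{\phi(X_t)-\phi(X_0)}2+\frac1{\sqrt{12}}\int_0^tD\phi(X_s)\sigma\,dG_s+\sum_{S_p\le t}(\kappa_p-\tfrac12)\,\Delta\phi(X)_{S_p}.$$
Given $\mathcal F$, the series has independent centered terms with summable variances, so it converges uniformly. Let $U$ solve $U_t=Z^f_t+\int_0^tDf(X_s)U_sds$. We study the statement
$$(Y^{[n]},\bar U^n)\to(Y,U)\quad\text{stably in the $J_1$ topology of }D([0,1],\mathbb R^{q+d}).\tag{EL}$$

### 1.2 Previous results

The strongest result we know on (EL) is due to Hirokane [H], who builds on [JJM] and [JP, Chapter 6]. For absolutely continuous characteristics, (EL) holds if $f\in C^{1,1}_{\rm loc}$ [H, Theorem 3.2]. It also holds under either of two alternatives [H, Theorem 3.3]:

- **(A)** $Y^c=0$, and the small jumps are integrable against the modulus of continuity of $Df$.
- **(B)** $Y$ is a Lévy process with suitable density bounds, and $f\in C^1\cap W^{2,p}_{\rm loc}$.

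All of these require two derivatives of $f$ when a Brownian component is present.

For the related quadrature error of $\int\phi(X_s)ds$, Altmeyer [A] treats continuous nondegenerate Itô processes with volatility of mean-square Hölder exponent $H\le1/2$. For $s>2-2H$, he obtains a fixed-time limit for $\phi\in W^{s,2}$ with a randomized starting point, and a functional limit for $\phi$ in a Fourier–Lebesgue space of order $s$. For deterministic coefficients he reaches $W^{1,2}$ at fixed times. Quadrature bounds of order $1/n$ for stationary Markov processes are in [AC].

For Lipschitz drift and Brownian noise, [BDG] and [M] give strong order $1-\varepsilon$. The limit theorem of [DGL] for irregular drifts has rate $\sqrt n$, and its limit vanishes for additive noise. Bouleau [Bo] introduced Rajchman brackets to obtain limits of oscillatory integrals against continuous local martingales.

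### 1.3 New results

Call an increasing process $\Lambda$ *Rajchman* if $\int_0^1e^{2\pi ins}d\Lambda_s\to0$ in probability. Call $Y$ *Rajchman* if this holds for
$$\Lambda^Y=\operatorname{Var}(B)+\operatorname{tr}C+(1\wedge|z|^2)*\nu .$$
By the *test system* for $\phi$ we mean $\sigma=(I_q,0)^\top$ and $f(x,y)=(0,\phi(x))$.

**Theorem 1 (drivers).**

(a) If $Y$ is Rajchman and $f\in C^{1,1}_{\rm loc}$, then (EL) holds.

(b) Suppose $\nu$ is deterministic, as when $Y$ is continuous or has independent increments. If (EL) holds for the test system with $\phi(x)=x$ and $X_0=0$, then $Y$ is Rajchman.

By the Riemann–Lebesgue lemma, (a) contains [H, Theorem 3.2]. The same lemma shows that $\Lambda$ is Rajchman if $\mathbb E[d\Lambda_s\,d\Lambda_t]$ has an integrable density. This holds for Brownian local time at zero and for inverse stable subordinators, whose densities are proportional to $s^{\beta-1}(t-s)^{\beta-1}$ on $s<t$, with $0<\beta<1$. So (a) covers reflected Brownian motion, skew Brownian motion and subdiffusive time changes of Lévy processes, all of which have singular characteristics.

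Call a Lévy process with laws $p_t$ *analytic* if $t\mapsto p_t$ is $C^1$ in total variation for $t>0$, with $\|\partial_tp_t\|\le K/t$ for $t\le1$. Related bounds were used for Riemann sums in [GK]. The class is closed under linear images and independent sums, and it contains the following processes.

- Every Lévy process with a nondegenerate Gaussian part. The forward equation gives $\|\partial_tp_t\|\le K\|p_t\|_{W^{2,1}}\le K/t$.
- Every nondegenerate strictly stable process. Here $p_t\in W^{N,1}$ for all $N$, and $t\|\partial_tp_t\|$ is constant by scaling.

A *modulus* is a bounded, continuous, concave, nondecreasing function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. Put $h=1/n$ and $t_k=kh$. For a process $a$, put
$$\bar a_0=0,\qquad\bar a_k=n\int_{t_{k-1}}^{t_k}a_sds,\qquad \rho_n^2=\sum_{k<n}\int_{t_k}^{t_{k+1}}|a_s-\bar a_k|^2ds .$$

**Theorem 2 ($C^1$ drifts).** Let $Y$ be Rajchman, with $\sigma Y=\int a\,dL+J$. Assume that $L$ is analytic, $a$ is a predictable matrix process with bounded paths, and $J$ has no continuous martingale part. Let $f\in C^1$, and suppose that on each ball $Df$ admits a modulus $\omega$ such that
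$$\sqrt n\,\omega(n^{-1/2})\,\rho_n\xrightarrow{\mathbb P}0,\qquad \sum_{s\le1}|\Delta J_s|\,\omega(|\Delta J_s|+|\Delta L_s|)<\infty\ \text{ a.s.}\tag{1}$$
Then (EL) holds. In particular, if $J$ has finite variation, then (EL) holds

(a) for every $f\in C^1$, if $a$ is the left-limit process of a semimartingale;

(b) for every $f\in C^{1,\gamma}_{\rm loc}$ with $\gamma>1-2H$, if $\mathbb E|a_t-a_s|^2\le K|t-s|^{2H}$ with $0<H\le1/2$.

No nondegeneracy is assumed, and $X_0$ is arbitrary. The case $a=0$, $L=0$ contains (A).

**Theorem 3 (Lipschitz drifts).** Let $Y$ be a Lévy process with $\mathbb Ee^{i\xi\cdot Y_t}=e^{-t\Psi(\xi)}$. Consider the condition
$$\sup_\xi\frac{|\operatorname{Im}\Psi(\xi)|^2}{(1+|\xi|^2)(1+\operatorname{Re}\Psi(\xi))}<\infty.\tag{NR}$$

(a) If $\sigma Y$ has a nondegenerate Gaussian part, or is nondegenerate and strictly stable, then (EL) holds for every locally Lipschitz $f$ and every $X_0$.

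(b) If (NR) holds and $X_0$ has a density, then (EL) holds for every $\sigma$ and every locally Lipschitz $f$.

(c) If (NR) fails, then for any initial law there is $\phi\in C_b^1(\mathbb R^q)$ such that $(\bar U^n_1)$ is not tight for the test system.

Thus (NR) is necessary and sufficient for the conclusion of (b). It holds for all symmetric Lévy processes, for those of finite variation, and under the sector condition $|\operatorname{Im}\Psi|\le K(1+\operatorname{Re}\Psi)$.

**Theorem 4 (sharpness).**

(a) Let $\omega,\tilde\omega$ be moduli with $\omega(r)/\tilde\omega(r)\to\infty$ as $r\downarrow0$. There are a scalar Lévy process $Y$ with $Y^c=0$ and $\sum|\Delta Y|\tilde\omega(|\Delta Y|)<\infty$, and a function $\phi\in C_b^1$ whose derivative has modulus $\omega$, such that $(\bar U^n_1)$ is not tight for the test system.

(b) Let $0<H<1/2$ and $0<\gamma<1-2H$. There are a Brownian integral $Y=\int a\,dW$ with $\frac12\le a^2\le\frac32$ and $\mathbb E|a_t-a_s|^2\le K|t-s|^{2H}$, and a function $\phi\in C_b^{1,\gamma}$, such that $(\sup_t|\bar U^n_t|)$ is not tight for the test system.

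Taking $\tilde\omega(r)=r\wedge1$ shows that the Lipschitz modulus in Theorem 1(a) is optimal.

We leave open the endpoint $\gamma=1-2H$ and general deterministic starting points in Theorem 3(b). We improve (B) for Gaussian and stable noise, but do not recover it in its full generality.

**Notation.** $K$ and $c$ denote positive constants independent of $n$, and $\|V\|=\sup_t|V_t|$ for a process $V$. Define
$$T^nV(t)=\sum_{t_{k+1}\le t}\Big(n\int_{t_k}^{t_{k+1}}V_sds-\frac{V_{t_k}+V_{t_{k+1}}}2\Big),$$
$$I^nV(t)=n\int_0^{[t]}(V_s-V_{[s]})ds=T^nV(t)+\tfrac12(V_{[t]}-V_0).$$
For the test system, $\bar U^n=(0,I^n\phi(X_0'+Y))$, where $X_0'$ is the first block of $X_0$. Put $\psi(u)=\lceil u\rceil-u-\frac12$ and $\psi_n(s)=\psi(ns)$. For a semimartingale $V$, integration by parts gives $T^nV=(\psi_n\cdot V)^{[n]}$.

## 2. Rajchman semimartingales

**Lemma 5.** Let $g$ be bounded, 1-periodic and Riemann integrable, with mean zero. Let $A$ be a process of finite variation.

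(a) If $\Lambda$ is Rajchman, it is continuous. If moreover $dA\ll d\Lambda$ and $(F^n)$ is tight in $C[0,1]$, then $\|\int_0^\cdot F^n_sg(ns)dA_s\|\to0$ in probability.

(b) Suppose $A$ is continuous, $\hat g(1)\ne0$, and $\int_0^tg(ns)dA_s\to0$ in probability for each $t$. Then $\operatorname{Var}(A)$ is Rajchman.

*Proof.* (a) Every subsequence has a further subsequence along which, a.s., $\int e^{2\pi i(kn+l)s}d\Lambda_s\to0$ for all integers $k\neq0$ and $l$. Fix such a path. The image of $d\Lambda$ under $s\mapsto(s,ns)\in\mathbb T^2$ converges weakly to $d\Lambda\otimes du$. Hence $\int F(s)g(ns)d\Lambda_s\to0$ for $F\in C(\mathbb T)$, and by density for all $F\in L^1(d\Lambda)$.

Taking $F=1_{\{t\}}$ and $g(u)=e^{2\pi iu}$ excludes atoms. By equicontinuity, $\int_0^tF(s)g(ns)dA_s\to0$ uniformly over $t$ and over $F$ in a compact subset of $C[0,1]$. Tightness finishes the proof.

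(b) For irrational $s$, Weyl's theorem gives, uniformly in $n$,
$$\frac1N\sum_{l<N}g((n+l)s)e^{-2\pi ils}\longrightarrow\hat g(1)e^{2\pi ins}\qquad(N\to\infty).$$
Integrate against $dA$. By dominated convergence, the limit remains uniform in $n$. For fixed $l$, the integral of the $l$-th term tends to zero in probability as $n\to\infty$, as one sees by approximating $e^{-2\pi ils}$ with step functions. Thus $\int e^{2\pi ins}dA_s\to0$ in probability.

Now pass to a subsequence along which all shifts $n+l$ converge a.s., and approximate the sign of $dA$ by trigonometric polynomials in $L^1(|dA|)$. ∎

In particular, sums of Rajchman increasing processes are Rajchman, and so is any increasing process absolutely continuous with respect to one.

For a quasi-left-continuous semimartingale $V$, write
$$V=V_0+V^c+B^\varepsilon+M^\varepsilon+\sum\Delta V1_{\{|\Delta V|>\varepsilon\}},$$
where $M^\varepsilon$ is the compensated sum of the jumps of size at most $\varepsilon$, and $B^\varepsilon$ is continuous. By Lenglart's inequality,
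$$\|M^\varepsilon\|+\|\psi_n\cdot M^\varepsilon\|\xrightarrow{\mathbb P}0\quad\text{as }\varepsilon\to0,\text{ uniformly in }n.\tag{2}$$

**Lemma 6.** For such $V$, the $J_1$ distance between $(V^{[n]},T^nV)$ and $(V,\psi_n\cdot V)$ tends to zero in probability.

*Proof.* By (2), we may discard $M^\varepsilon$. The processes $\psi_n\cdot(V^c+B^\varepsilon)$ are tight in $C[0,1]$, because the increments of their brackets and variations are dominated by those of a fixed continuous process. Finitely many jumps remain, all in $(0,1)$. Sampling moves a jump at $S$ to $\lceil nS\rceil/n$. For large $n$, a piecewise linear time change within $h$ of the identity moves all these jumps back. ∎

Let $TV=G/\sqrt{12}+\sum_{S_p\le\cdot}(\kappa_p-\frac12)\Delta V_{S_p}$, where $G$ and $S_p$ are now associated with $V$.

**Proposition 7.** If $V$ is Rajchman, then $(V^{[n]},T^nV)\to(V,TV)$ stably in the $J_1$ topology.

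*Proof.* Let $(B,C,\nu)$ denote the characteristics of $V$. By Lemma 5(a), $V$ is quasi-left-continuous and $\|\psi_n\cdot B^\varepsilon\|\to0$ in probability. The jumps of size at most $\varepsilon$ contribute conditional variance $\frac1{12}\sum|\Delta V|^21_{\{|\Delta V|\le\varepsilon\}}$ to $TV$, which vanishes with $\varepsilon$.

By (2) and Lemma 6, we may therefore fix $\varepsilon$ and keep only the successive times $S_1<S_2<\cdots$ of jumps larger than $\varepsilon$. Put $S_0=0$. We must show that $\psi_n\cdot V^c$ and the phases $nS_p\bmod1$ converge jointly and stably to $G/\sqrt{12}$ and independent uniform variables.

By stopping $V^c$, assume that $C_1$ is bounded. For a deterministic vector-valued step function $\theta$, put
$$F^n_t=\exp\Big(i\int_0^t\psi_n\theta^\top dV^c+\frac12\int_0^t\psi_n^2\,\theta^\top dC\,\theta\Big).$$
These martingales are uniformly bounded and tight in $C[0,1]$. By Lemma 5(a), $\int\psi_n^2\theta^\top dC\theta\to\frac1{12}\int\theta^\top dC\theta$ in probability. By tightness and Fourier uniqueness, it suffices to prove, for bounded $\xi$ and integers $k_1,\dots,k_m$ with $k_m\ne0$, that
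$$\mathbb E[\xi F_1^n]\to\mathbb E\xi,\qquad\mathbb E[\xi F^n_1\Pi^n]\to0,\qquad\text{where }\Pi^n=1_{\{S_m\le1\}}e^{2\pi in\sum_{p\le m}k_pS_p}.$$

Let $\xi_t=\mathbb E[\xi|\mathcal F_t]$. Then $\xi_tF_t^n-D_t^n$ is a martingale, where $D^n=i\int F^n\psi_n\theta^\top d\langle\xi,V^c\rangle$. By the Kunita–Watanabe inequality, $\langle\xi,V^c\rangle$ has integrable variation and is absolutely continuous with respect to $\operatorname{tr}C$. Lemma 5(a) and dominated convergence give $\mathbb E\|D^n\|\to0$. This proves the first limit. By optional stopping, it also gives
$$\mathbb E[\xi F^n_1\Pi^n]=\mathbb E[\xi_{S_m}F^n_{S_m}\Pi^n]+o(1).$$

Let $A$ be the compensator of $\xi_{S_m}1_{[S_m,1]}$. It has integrable variation, and $dA\ll d\Lambda^V$. The process $F^n1_{(S_{m-1},1]}e^{2\pi in\sum_{p<m}k_pS_p}$ is predictable. So the last expectation is bounded in modulus by
$$\mathbb E\Big|\int_{(S_{m-1},1]}F^n_se^{2\pi ink_ms}dA_s\Big|,$$
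which tends to zero by Lemma 5(a). ∎

Proposition 7 extends [H, Theorem 2.1] to singular characteristics.

## 3. The Euler error and Theorem 1

For drifts that are not $C^1$, we use the following property:
$$\text{for each }\tau>0,\qquad\sup_{\tau\le t\le1}\mathbb P(X_t\in E)\to0\quad\text{as }\operatorname{Leb}(E)\to0.\tag{D}$$
For a compactly supported Lipschitz function $\phi$ with standard mollifications $\phi_j$, consider the condition
$$\lim_{j\to\infty}\limsup_{n\to\infty}\mathbb P\big(\|T^n(\phi-\phi_j)(X)\|>\eta\big)=0\quad\text{for all }\eta>0.\tag{N}$$

**Proposition 8.** Let $Y$ be Rajchman. Assume either that $f\in C^1$, or that (D) holds and $dC\ll dt$. Suppose that each $\phi=\chi f$ with $\chi\in C_c^\infty$ belongs to $C^{1,1}$ or satisfies (N). Then (EL) holds.

*Proof.* **Step 1.** We first show that, for compactly supported $\phi\in C^{1,1}$,
$$(Y^{[n]},I^n\phi(X))\to(Y,Z^\phi)\quad\text{stably.}\tag{3}$$
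As in [H], apply Itô's formula to the $\phi_j$, whose Hessians are uniformly bounded, and let $j\to\infty$. Dominated convergence gives
$$\phi(X)=\phi(X_0)+D\phi(X_-)\cdot X+\sum\big(\Delta\phi(X)-D\phi(X_-)\Delta X\big)+R,\qquad|dR|\le K\,d\operatorname{tr}C .$$

Put $V=(Y,\phi(X))$. If a predictable set $E$ is null for $d\Lambda^Y+dt$, then $1_E\cdot V=0$, so $E$ is null for $d\Lambda^V$. The predictable Radon–Nikodym theorem gives $d\Lambda^V\ll d\Lambda^Y+dt$, so $V$ is Rajchman. It has the same jump times as $Y$, and $V^c=(Y^c,D\phi(X_-)\sigma\cdot Y^c)$. Proposition 7 now gives (3).

**Step 2.** Let $\phi=\chi f$ satisfy (N). Under either assumption, $D\phi_j(X_s)\to D\phi(X_s)$ boundedly, for $d\operatorname{tr}C$-almost every $s$. Also $\sum|\Delta(\phi-\phi_j)(X)|^2\to0$. Doob's inequality, conditionally on $\mathcal F$, gives $\|Z^{\phi_j}-Z^\phi\|\to0$ in probability. With (N), this proves (3) for $\phi$. Since $X$ has bounded paths, (3) holds for $f$.

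**Step 3.** Gronwall's lemma and $\int_0^1|X_s-X_{[s]}|ds\to0$ give $\|X-\hat X^n\|\to0$ a.s. With $x=X_{[s]}$ and $y=x-\hat X^n_{[s]}$, put
$$A^n_s=Df(x)+\big(f(x)-f(x-y)-Df(x)y\big)\frac{y^\top}{|y|^2},$$
where the last term is zero if $y=0$. Then $\|A^n\|=O_{\mathbb P}(1)$, and
$$\bar U^n_t=I^nf(X)(t)+\int_0^{[t]}A^n_s\bar U^n_sds .$$

We claim that $\int_0^1|A^n_s-Df(X_s)|ds\to0$ in probability. This is clear if $f\in C^1$. Otherwise, fix a large ball. By the theorems of Rademacher, Egorov and Lusin, the ball has a compact subset of nearly full measure on which $Df$ is continuous and $f$ is uniformly differentiable. By (D), the expected time that $X_s$ or $X_{[s]}$ spends in the rest of the ball is small, uniformly for large $n$. This proves the claim.

Let $U^n$ solve $U^n=I^nf(X)+\int_0^\cdot Df(X_s)U^n_sds$. Gronwall's lemma gives $\|\bar U^n-U^n\|\to0$ in probability. For the equation $u=z+\int Au\,ds$, the same lemma shows that $u-z\in C[0,1]$ depends continuously on $(z,A)\in D\times L^1$; compare [H, Lemma A.4]. Thus (3) for $f$ implies (EL). ∎

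**Proof of Theorem 1.** Part (a) follows from Proposition 8. In (b), the hypothesis says that $(Y^{[n]},T^nY)\to(Y,TY)$ stably. We treat the three characteristics in turn.

*The jumps.* Let $\chi\ge0$ be bounded and continuous, and vanish near zero. The functional
$$(x,y)\mapsto\sum_s\chi(\Delta x_s)\exp\big(2\pi i\langle\Delta y_s,\Delta x_s\rangle/|\Delta x_s|^2\big)$$
is $J_1$-continuous. On the cell containing a jump time $s$, the increments of $Y$ and $T^nY$ are $\Delta Y_s+o(1)$ and $\psi_n(s)\Delta Y_s+o(1)$. So at $(Y^{[n]},T^nY)$ the functional equals $-\sum_s\chi(\Delta Y_s)e^{-2\pi ins}+o(1)$ a.s. At $(Y,TY)$ it has mean zero.

Since $\nu$ is deterministic, $\sum\chi(\Delta Y_s)$ is integrable. Taking expectations gives $\int e^{-2\pi ins}\chi(z)\nu(ds,dz)\to0$. Letting $\chi\uparrow1\wedge|z|^2$ shows that $(1\wedge|z|^2)*\nu$ is Rajchman. In particular, $Y$ is quasi-left-continuous, and Lemma 6 gives
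$$(Y,\psi_n\cdot Y)\to(Y,TY)\quad\text{stably.}\tag{4}$$

*The bracket.* A predictably uniformly tight sequence of semimartingales that converges in law does so jointly with its quadratic variations [JS, Theorem VI.6.26]. Since $|\psi_n|\le\frac12$, this applies to $(Y,\psi_n\cdot Y,\operatorname{tr}C)$. From the quadratic variation of $\psi_n\cdot Y$, subtract the contribution of the large jumps of $Y$, using a continuous cutoff at level $\varepsilon$. The other jumps contribute at most $\sum|\Delta Y|^21_{\{|\Delta Y|\le\varepsilon\}}$, uniformly in $n$. Letting $\varepsilon\to0$ gives
$$\int_0^t(\psi_n^2-\tfrac1{12})\,d\operatorname{tr}C\xrightarrow{\mathbb P}0 .$$
The first Fourier coefficient of $\psi^2$ is $1/(2\pi^2)$. By Lemma 5(b), $\operatorname{tr}C$ is Rajchman.

*The drift.* Put $\Gamma=\operatorname{tr}C+(1\wedge|z|^2)*\nu$, and let $E$ be the predictable set where $d\Gamma/d\Lambda^Y=0$. Then $1_{E^c}dB\ll d\Gamma$, so it remains to treat $A=1_E\cdot B=1_E\cdot Y$.

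Choose predictable step processes $0\le\theta^m\le1$ on deterministic partitions, with $\int|\theta^m-1_E|d\Lambda^Y\to0$ in probability. By Lenglart's inequality, $\|\psi_n\cdot A-\theta^m\cdot(\psi_n\cdot Y)\|\to0$ in probability as $m\to\infty$, uniformly in $n$.

For fixed $m$ and $t$, (4) shows that $(\theta^m\cdot(\psi_n\cdot Y))_t$ converges stably. Its limit has conditional second moment $\frac1{12}\int_0^t(\theta^m)^2d\operatorname{tr}[Y,Y]$, which tends to zero in probability as $m\to\infty$. Hence $(\psi_n\cdot A)_t\to0$ in probability. Since $\hat\psi(1)\neq0$, Lemma 5(b) applies to each coordinate of $A$. ∎

## 4. A corrector: proof of Theorem 2

For $\phi\in C^1$, the process $\phi(X)$ need not be a semimartingale. We remove the second-order Itô term by solving a discrete Poisson equation, in the spirit of Gordin's martingale approximation.

Deleting the jumps of $L$ larger than one convolves $p_t$ with $\exp^*(-t(\pi-\|\pi\|\delta_0))$, for a finite measure $\pi$. This factor is smooth in $t$ in total variation, so analyticity is preserved. Moving those jumps into $J$ changes finitely many terms of the sum in (1). We also move $\int f(X)ds$ into $J$. Thus we may assume
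$$X=X_0+a\cdot L+J,\qquad|\Delta L|\le1,\qquad\mathbb E|L_t|^2\le Kt\quad(t\le3).$$

**Lemma 9.** For every $n$ there are signed measures $m$ and $e$ such that
$$n\int_0^hp_r\,dr-\tfrac12(\delta_0+p_h)=m-p_h*m+e,$$
$$\int(1+|w|^2/h)\,|m|(dw)\le K,\qquad\Big|\int w\,m(dw)\Big|\le Kh,\qquad\|e\|\le Kh^3 .$$

*Proof.* The $j$-th derivative of $p$ at $t$ is the $j$-fold convolution of its first derivative at $t/j$. Hence $\|\partial_t^jp_t\|\le Kt^{-j}$ for $j\le3$ and $t\le3$.

Let $\mu=(\operatorname{tr}c_L)\delta_0+|z|^2F_L(dz)$, where $c_L$ and $F_L$ are the Gaussian covariance and Lévy measure of $L$. If $\Psi_L$ is the exponent of $L$, then $\hat\mu=\Delta\Psi_L$, and $|w|^2p_t$ has Fourier transform $(t\Delta\Psi_L-t^2\nabla\Psi_L\cdot\nabla\Psi_L)e^{-t\Psi_L}$. Therefore, for $0<s<t$,
$$|w|^2p_t=(t-t^2/s)\,\mu*p_t+(t/s)^2\,(|w|^2p_s)*p_{t-s}.$$
Differentiate three times in $t$ and then set $s=t/2$. This gives $\|\partial_t^3(|w|^2p_t)\|\le Kt^{-2}$.

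Now put
$$e_k=n\int_{t_k}^{t_{k+1}}p_r\,dr-\tfrac12(p_{t_k}+p_{t_{k+1}})+\tfrac1{12}(p_{t_{k+2}}-2p_{t_{k+1}}+p_{t_k}).$$
This quadrature expression annihilates quadratic polynomials in time. Taylor's formula for $k\ge1$, and direct bounds for $k=0$, give
$$\|e_k\|\le K(1+k)^{-3},\qquad\int|w|^2|e_k|(dw)\le Kh(1+k)^{-2}\qquad(0\le k\le n).$$
Also $e_{k+1}=p_h*e_k$ and $\int w\,e_k(dw)=0$. Take $m=\sum_{k<n}e_k+\frac1{12}(p_h-\delta_0)$ and $e=e_n$. Then $m-p_h*m+e=e_0-\frac1{12}(p_h-\delta_0)^{*2}$, which is the required identity. The bounds follow by summation. ∎

### 4.1 A decomposition of the quadrature error

Let $\phi\in C_c^\infty$, and let $b$ be a matrix. Let $P_r$ and $\mathcal A$ be the semigroup and generator of $bL$. For $0\le r\le h$, put
$$u^b(x)=\int\phi(x+bw)\,m(dw),\qquad v^b(r,\cdot)=n\int_0^{h-r}P_s\phi\,ds+P_{h-r}(u^b-\tfrac12\phi).$$
Each $v^b(r,\cdot)$ is the convolution of $\phi$ with a signed measure of total variation at most $K$. By Lemma 9,
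$$(\partial_r+\mathcal A)v^b=-n\phi,\quad v^b(h,\cdot)=u^b-\tfrac12\phi,\quad v^b(0,\cdot)=u^b+\tfrac12\phi+O(h^3\|\phi\|_\infty).\tag{5}$$

For $s\in(t_k,t_{k+1}]$, put $b_s=\bar a_k$ and $v_s=v^{\bar a_k}(s-t_k,\cdot)$, and let
$$\tilde X_s=X_{t_k}+\bar a_k(L_s-L_{t_k})+J_s-J_{t_k},\qquad x_s=\tilde X_{s-}.$$
With $\tilde\mu$ the compensated jump measure of $L$, define
$$\begin{aligned}N={}&\int Dv_s(x_s)b_s\,dL^c_s+\iint\big(v_s(x_s+b_sz)-v_s(x_s)\big)\tilde\mu(ds,dz)+\int Dv_s(x_s)\,dJ_s\\&+\sum_s\big(v_s(x_s+b_s\Delta L_s+\Delta J_s)-v_s(x_s+b_s\Delta L_s)-Dv_s(x_s)\Delta J_s\big).\end{aligned}$$
Since $J^c=0$, Itô's formula on one cell reads
$$v^{\bar a_k}(h,\tilde X_{t_{k+1}})-v^{\bar a_k}(0,X_{t_k})=-n\int_{t_k}^{t_{k+1}}\phi(\tilde X_s)ds+N_{t_{k+1}}-N_{t_k}.$$
By (5), the $k$-th increment of $T^n\phi(X)$ therefore equals
$$u^{\bar a_k}(X_{t_k})-u^{\bar a_k}(X_{t_{k+1}})+N_{t_{k+1}}-N_{t_k}+\varepsilon_k+O(h^3\|\phi\|_\infty),$$
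where
$$\varepsilon_k=n\int_{t_k}^{t_{k+1}}\big(\phi(X_s)-\phi(\tilde X_s)\big)ds+v^{\bar a_k}(h,X_{t_{k+1}})-v^{\bar a_k}(h,\tilde X_{t_{k+1}}).$$
Summation by parts gives
$$\|T^n\phi(X)\|\le K\|\phi\|_\infty+\|N\|+\sum_{k=1}^{n-1}\|u^{\bar a_k}-u^{\bar a_{k-1}}\|_\infty+\max_{l\le n}\Big|\sum_{k<l}\varepsilon_k\Big|.\tag{6}$$

### 4.2 Estimates

Let $\mathcal C_\delta$, for $\delta\le1$, be the set of $\phi\in C_c^\infty$ such that $\|\phi\|_\infty+\|D\phi\|_\infty\le\delta$ and $D\phi$ has modulus $K_0\omega$, with $K_0$ fixed. The following estimates are uniform over $\mathcal C_\delta$. Put $\lambda_n=\sqrt n\,\omega(\sqrt h)$. Concavity gives
$$\lambda_n\ge\omega(1)>0,\qquad\omega(y)\le\lambda_n(\sqrt h+y).\tag{7}$$

*The term $N$.* Its first two terms have brackets at most $K\delta^2\|a\|^2$. The third integrates a predictable process bounded by $K\delta$ against the fixed semimartingale $J$. The fourth has variation at most
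$$K\sum_s|\Delta J_s|\min\big\{\delta,\,(1+\|a\|)\,\omega(|\Delta J_s|+|\Delta L_s|)\big\}.$$
By (1) and dominated convergence, $\|N\|\to0$ in probability as $\delta\to0$, uniformly in $n$.

*The change of corrector.* Let $|b|,|b'|\le\|a\|$. Expand $D\phi$ around $x$, and use Lemma 9 and (7):
$$|u^b(x)-u^{b'}(x)|\le K|b-b'|\Big(h+\int|w|\,\omega(\|a\||w|)\,|m|(dw)\Big)\le K(1+\|a\|)\,h\lambda_n|b-b'|.$$
Since $h\sum_k|\bar a_k-\bar a_{k-1}|\le\rho_n$, the third term of (6) is at most $K(1+\|a\|)\lambda_n\rho_n$. This tends to zero in probability.

*The freezing error.* On the $k$-th cell, $X_s-\tilde X_s=\int_{t_k}^s(a-b)\,dL$. Let $r_k$ be the supremum of its norm over the cell, and let $o_k$ be the supremum of $|X_s-X_{t_k}|$ there. Doob's inequality shows that the running version of $\sum r_k^2$ is Lenglart-dominated by $K\int|a-b|^2ds$. Hence $\lambda_n^2\sum r_k^2\to0$ in probability. Also
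$$\sum_ko_k^2=O_{\mathbb P}(1).\tag{8}$$
Indeed, (8) holds for every semimartingale: split it into a finite variation process and a locally square integrable martingale, and use Doob's inequality.

Linearize $\varepsilon_k$ with all derivatives taken at $X_{t_k}$. The linear terms sum to $\int\theta_s(a_s-b_s)dL_s$, with $\theta$ predictable and $|\theta|\le K$. This tends to zero uniformly in probability, because $\rho_n\to0$. By (7) and Cauchy–Schwarz, the remainders sum to at most
$$K\sum_kr_k\,\omega(r_k+o_k)\le K\lambda_n\Big(\sum_kr_k^2\Big)^{1/2}\Big(1+\sum_k(r_k^2+o_k^2)\Big)^{1/2}\xrightarrow{\mathbb P}0 .$$

Altogether, for every $\eta>0$,
$$\lim_{\delta\to0}\limsup_n\sup_{\phi\in\mathcal C_\delta}\mathbb P(\|T^n\phi(X)\|>\eta)=0.\tag{9}$$

Now let $\phi=\chi f$, and take $\omega$ from a ball containing the support of $\chi$. Since $r\wedge1\le K\omega(r)$, the derivative $D\phi$ has modulus $K\omega$. For suitable $K_0$ and any $\delta$, we thus have $\phi_i-\phi_j\in\mathcal C_\delta$ for all large $i,j$. Let $i\to\infty$ with $n$ fixed, using $\|T^nV\|\le2n\|V\|$. Then (9) gives (N), and Proposition 8 gives (EL).

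If $J$ has finite variation, the sum in (1) is finite for every modulus. In case (a), (8) applied to the semimartingale defining $a$ gives $\rho_n=O_{\mathbb P}(n^{-1/2})$. In case (b), $\rho_n=O_{\mathbb P}(n^{-H})$. So (1) holds in both cases. ∎

## 5. Lipschitz drifts: proof of Theorem 3(a) and (b)

The scheme converges pathwise. By localization, we may therefore assume that $f$ is Lipschitz with compact support. Put $L=\sigma Y$. By Proposition 8, it suffices to prove (D) and (N).

### Part (a)

*Property (D).* We use the criterion of Debussche and Romito [DR], in the form of [R, Lemma A.1]. Let $0<\beta<1$ and $\beta<s<l$, with $l$ an integer, and let $\Delta_y^l$ denote the $l$-th difference with step $y$. Suppose a random vector $\xi$ satisfies
$$|\mathbb E\Delta_y^lg(\xi)|\le K|y|^s\|g\|_{C_b^\beta}\qquad(g\in C_b^\beta,\ |y|\le1).$$
Then $\xi$ has a density bounded in $B^{s-\beta}_{1,\infty}$, and hence in $L^p$ for some $p>1$, in terms of these constants.

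Let $\alpha$ be the stable index, with $\alpha=2$ in the Gaussian case. Put $\beta=(\alpha\wedge1)/2$, and let $\Phi$ be the flow of $\dot x=f(x)$. For $\varepsilon\le t$, Gronwall's lemma gives
$$|X_t-\Phi_\varepsilon(X_{t-\varepsilon})-(L_t-L_{t-\varepsilon})|\le K\varepsilon\sup_{t-\varepsilon\le r\le t}|L_r-L_{t-\varepsilon}| .$$
In both cases,
$$\|D^lp_\varepsilon\|_{L^1}\le K\varepsilon^{-l/\alpha},\qquad\mathbb E\big[1\wedge(\varepsilon\sup\nolimits_{r\le\varepsilon}|L_r|)^\beta\big]\le K\varepsilon^{\beta(1+1/\alpha)}.$$
Consequently
$$|\mathbb E\Delta_y^lg(X_t)|\le K\|g\|_{C_b^\beta}\big(\varepsilon^{\beta(1+1/\alpha)}+(|y|\varepsilon^{-1/\alpha})^l\big).$$
Take $\varepsilon=|y|^\theta$ with $\alpha/(1+\alpha)<\theta<\alpha$, and take $l$ large. For $t\ge\tau$, the criterion then holds uniformly with $s=\beta\theta(1+1/\alpha)>\beta$; the range $|y|^\theta>\tau$ is trivial. This proves (D).

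*Property (N).* The process $L$ is analytic. Use §4.1 with $a=I$, and with $\bar a_k=I$ for all $k$, including $k=0$. The last two terms of (6) vanish, and $J$ consists of $\int f(X)ds$ and finitely many jumps.

Consider $\phi\in C_c^\infty$ with $\|D\phi\|_\infty\le K_0$ and $\|\phi\|_\infty+\|D\phi\|_{L^1}\le\delta$. By (D), as $\delta\to0$,
$$\mathbb E\int_0^1|Dv_s(X_s)|^2ds\le K\int_0^1\sup_y\mathbb E|D\phi(X_s+y)|^2ds\longrightarrow0,$$
uniformly in $n$ and $\phi$. This controls the Brownian term and the drift term in $N$. The compensated jump term has bracket at most $K\int(\delta\wedge|z|)^2F_L(dz)$, which tends to zero. Each jump of $J$ contributes at most $K\delta$, because its two terms $Dv_s(x_s)\Delta J_s$ cancel.

So (9) holds for this class of functions. The class contains the differences $\phi_i-\phi_j$ of mollifications of any compactly supported Lipschitz function, for suitable $K_0$ and large $i,j$. Property (N) follows as before. ∎

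### Part (b)

Let $X^x$ be the solution started at $x$. The maps $x\mapsto X_t^x$ are bi-Lipschitz with deterministic constants, so
$$\int F(X_t^x)\,dx\le K\int F(x)\,dx\qquad(F\ge0).\tag{10}$$
Since $X_0$ has a density and is independent of $Y$, this gives (D). We claim that
$$\int\mathbb E\|T^n\phi(X^x)\|^2dx\le K\|\phi\|_{W^{1,2}}^2.\tag{11}$$
We prove this for scalar $\phi\in C_c^\infty$, using the forward–backward decomposition of Lyons and Zheng [LZ].

Let $\mathcal A$ and $\mathcal A^*$ be the generators of $L$ and $-L$, and put $\mathcal S=(\mathcal A+\mathcal A^*)/2$. Define $w=(1-\mathcal S)^{-1}\mathcal A\phi$, which lies in every $W^{k,2}$. The exponent $\Psi_L(\xi)=\Psi(\sigma^\top\xi)$ inherits (NR), and $\operatorname{Re}\Psi_L\le K(1+|\xi|^2)$. With the unitary Fourier transform,
$$\langle w,(1-\mathcal S)w\rangle=\int\frac{|\Psi_L|^2}{1+\operatorname{Re}\Psi_L}|\hat\phi|^2d\xi\le K\|\phi\|^2_{W^{1,2}},\qquad\langle\phi,-\mathcal S\phi\rangle\le K\|\phi\|_{W^{1,2}}^2.\tag{12}$$

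For $g\in\{\phi,w\}$, let $M^g$ be the martingale $g(X^x)-g(x)-\int(\mathcal Ag+Dg\,f)(X^x)ds$. The reversed noise $\check L_t=L_{(1-t)-}-L_{1-}$ has the law of $-L$. Let $\check X^y$ solve $d\check X=-f(\check X)dt+d\check L$ from $y$. Then
$$\check M^y=w(\check X^y)-w(y)-\int(\mathcal A^*w-Dw\,f)(\check X^y)ds$$
is a martingale in the filtration of $\check L$.

For $y=X_1^x$, the path $\check X^y$ is the time reversal of $X^x$. Hence, at continuity times of $L$, which a.s. include all grid points,
$$M^w_t+\check M^y_1-\check M^y_{1-t}=-2\int_0^t\mathcal Sw(X^x_s)ds .$$
Since $\mathcal A\phi=w-\mathcal Sw$, it follows that
$$\phi(X^x_t)=\phi(x)+\int_0^t(D\phi\,f+w)(X^x_s)ds+M^\phi_t+\tfrac12\big(M^w_t+\check M^y_1-\check M^y_{1-t}\big).$$

Apply $T^n$ to each term. The time integral contributes at most $K(\|D\phi\|_2^2+\|w\|_2^2)$ to (11), by (10). The carré du champ of $g$ has integral $2\langle g,-\mathcal Sg\rangle$. So Doob's inequality and (10) give
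$$\int\mathbb E\|T^nM^g\|^2dx\le\int\mathbb E\langle M^g\rangle_1dx\le K\langle g,-\mathcal Sg\rangle .$$
The trapezoidal rule is symmetric under time reversal, so $\|T^n(\check M^y_{1-\cdot})\|\le2\|T^n\check M^y\|$. Use (10) pathwise to pass from integration in $x$ to integration in $y$. The same martingale bound then applies to the reversed equation. Together with (12), this proves (11).

By Fatou's lemma, (11) extends to compactly supported Lipschitz functions. If $X_0$ has density $\varrho$, then for every $R>0$,
$$\sup_n\mathbb P(\|T^n(\phi-\phi_j)(X)\|>\eta)\le\int(\varrho-R)^+dx+KR\eta^{-2}\|\phi-\phi_j\|^2_{W^{1,2}} .$$
Let $j\to\infty$ and then $R\to\infty$ to obtain (N). ∎

## 6. Counterexamples

Let $\omega$ be a modulus, or let $\omega\equiv1$. Let $\mathcal B_\omega$ be the Banach space of complex $C^1$ functions with norm
$$\|\phi\|_\infty+\|D\phi\|_\infty+\sup_{x\ne y}\frac{|D\phi(x)-D\phi(y)|}{\omega(|x-y|)} .$$
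For $|\xi|\ge1$, concavity shows that $e^{i\xi\cdot x}$ has norm at most $K|\xi|/\omega(1/|\xi|)$.

We use the Banach–Steinhaus theorem [Ru, Theorem 2.6] in the following form. Let $\ell_j:\mathcal B_\omega\to L^0(\mathbb P)$ be continuous linear maps. Suppose $\phi_j\to0$ in $\mathcal B_\omega$, but $\ell_j(\phi_j)$ does not tend to zero in probability. Then $(\ell_j(\phi))$ is not tight for some $\phi$. We may take $\phi$ real and of norm at most one.

**Lemma 10 (resonance).** Let $Y$ be a Lévy process with
$$\sup_{|\xi|\ge1}\frac{|\operatorname{Im}\Psi(\xi)|\,\omega(1/|\xi|)}{|\xi|\sqrt{1+\operatorname{Re}\Psi(\xi)}}=\infty.\tag{13}$$
Then, for any $X_0'$, there is a real $\phi\in\mathcal B_\omega$ such that $I^n\phi(X_0'+Y)(1)$ is not tight.

*Proof.* Take a sequence of $\xi$ along which the ratio diverges, and write $\Psi(\xi)=u+iv$. Replacing $\xi$ by $-\xi$ if necessary, assume $v>0$. Since $1+u\le K|\xi|^2$, we have $v/(1+u)\to\infty$. Choose $n$ such that $\beta=v-2\pi n\in[-\pi,\pi]$. Put
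$$\zeta_t=e^{i\xi\cdot Y_t},\qquad\Sigma=\sum_{k<n}\zeta_{t_k},\qquad R=\frac n{\sqrt{1+u}} .$$
Then $I^n\zeta(1)=n\int_0^1\zeta\,ds-\Sigma$. The martingale $\zeta_t-1+\Psi(\xi)\int_0^t\zeta\,ds$ has second moment $2ut$. Hence
$$\Big\|n\int_0^1\zeta\,ds\Big\|_{L^2}\le K\sqrt{1+u}=o(R).$$

Put $\theta=e^{-(u+i\beta)/n}$, and let $\mathsf C$ be a standard Cauchy variable. For $l\ge k$,
$$\mathbb E\zeta_{t_l}\bar\zeta_{t_k}=\theta^{l-k}=\mathbb Ee^{i(l-k)(u\mathsf C-\beta)/n}.$$
Therefore
$$\mathbb E|\Sigma|^2=\mathbb E\Big|\sum_{k<n}e^{ik(u\mathsf C-\beta)/n}\Big|^2\ge cn^2\,\mathbb P(|u\mathsf C|\le\pi/2)\ge cR^2 .$$

We also have $\|\Sigma\|_{L^4}\le KR$. For $u\le1$, this follows from $|\Sigma|\le n$. For $u>1$, write
$$(1-\theta)\Sigma=1-\zeta_1+\sum_{k<n}(\zeta_{t_{k+1}}-\theta\zeta_{t_k}).$$
These martingale differences are bounded by $2$ and have conditional variance $1-|\theta|^2\le2u/n$. Rosenthal's inequality bounds the $L^4$ norm of the right side by $K\sqrt u$, while $|1-\theta|\ge cu/n$.

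The Paley–Zygmund inequality now gives $\mathbb P(|I^n\zeta(1)|\ge cR)\ge c$ far enough along the sequence. On the other hand, $R^{-1}e^{i\xi\cdot x}\to0$ in $\mathcal B_\omega$, by the choice of $\xi$. The shift by $X_0'$ contributes only a factor of modulus one. Banach–Steinhaus finishes the proof. ∎

**Proof of Theorem 3(c).** Apply Lemma 10 with $\omega\equiv1$. ∎

**Proof of Theorem 4(a).** Since $\tilde\omega(r)\ge cr$ near zero, we have $\omega(r)/r\to\infty$. Put $z_0=1$. Choose decreasing powers $z_j$ of $\frac12$ so small that $\lambda_j=j/(z_j\omega(z_j))$ satisfies
$$\lambda_jz_j^2\le2^{-j}z_{j-1}^2,\qquad\lambda_jz_j\tilde\omega(z_j)\le2^{-j}\qquad(j\ge1).$$
Let $Y_t=\sum_{j\ge1}z_j(N^j_t-\lambda_jt)$, where the $N^j$ are independent Poisson processes with rates $\lambda_j$. Then $\mathbb E\sum|\Delta Y|\tilde\omega(|\Delta Y|)\le1$.

At $\xi=2\pi/z_j$ we have $\xi z_k\in2\pi\mathbb Z$ for $k\le j$. Hence
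$$\operatorname{Re}\Psi(\xi)\le2\pi^2\sum_{k>j}\lambda_k\frac{z_k^2}{z_j^2}\le2\pi^2,\qquad\operatorname{Im}\Psi(\xi)=\sum_k\lambda_k(\xi z_k-\sin\xi z_k)\ge2\pi\lambda_j .$$
The ratio in (13) is thus at least $cj$, and Lemma 10 applies. ∎

**Proof of Theorem 4(b).** Let $\theta$ be the continuous 1-periodic solution of $\theta'=(\theta-\psi)/2$. It is not constant, so $\theta'>0$ on some interval in $(0,1)$. Choose a smooth periodic $g\not\equiv0$, supported in that interval modulo one, with $0\le g\le\frac12$.

On $E_j=[1-2^{1-j},1-2^{-j}]$, put $n=2^{j^2}$ and solve
$$dY_t=a_t\,dW_t,\qquad a_t=\big(1+n^{-H}g(nt)\cos(\sqrt n\,Y_t)\big)^{1/2}.$$
The coefficient is smooth on each $E_j$ and uniformly bounded, so this defines $Y$ on $[0,1]$; set $a_1=1$. Within $E_j$,
$$\|a_t-a_s\|_{L^2}\le Kn^{-H}\min\{1,\sqrt{n|t-s|}\}\le K|t-s|^H .$$
The bound extends to $[0,1]$, because $a=1$ at the endpoints of every $E_j$.

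Fix $j$ and put $\zeta=e^{i\sqrt nY}$. Then $d\zeta=-\frac n2a^2\zeta\,dt+i\sqrt n\,a\zeta\,dW$. The equation for $\theta$ gives
$$\psi_n\,d\zeta=d\big(\theta(nt)\zeta\big)+n\theta'(nt)(a^2-1)\zeta\,dt-2i\sqrt n\,\theta'(nt)\,a\zeta\,dW .$$
The endpoints of $E_j$ are grid points. So the real part of the increment of $T^n\zeta$ over $E_j$ is $n^{1-H}Q+O_{L^2}(\sqrt n)$, where
$$Q=\int_{E_j}(g\theta')(nt)\cos^2(\sqrt n\,Y_t)\,dt\in[0,K2^{-j}].$$

The function $y(t)=\mathbb E\zeta_t^2$ satisfies $|y'+2ny|\le n^{1-H}$ on $E_j$. Thus $|y(t)|\le e^{-2n(t-\min E_j)}+n^{-H}$. Since $\cos^2(\sqrt nY)=(1+\operatorname{Re}\zeta^2)/2$, we get $\mathbb EQ\ge c2^{-j}$ for large $j$. The upper bound on $Q$ then gives $\mathbb P(Q\ge c2^{-j})\ge c$, with a smaller $c$.

Put $R=2^{-j}n^{1-H}$, so that $R/\sqrt n\to\infty$. With probability bounded away from zero, the increment of $T^n\zeta$ over $E_j$ has modulus at least $cR$. But the $C_b^{1,\gamma}$ norm of $R^{-1}e^{i\sqrt nx}$ is $O(2^jn^{H+(\gamma-1)/2})$, which tends to zero. By Banach–Steinhaus, $\|T^n\phi(Y)\|$ is not tight for some real $\phi\in C_b^{1,\gamma}$. Finally, $\|I^n\phi(Y)-T^n\phi(Y)\|\le\|\phi\|_\infty$. ∎

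## References

[A] R. Altmeyer, *Central limit theorems for discretized occupation time functionals*, arXiv:1909.00474.

[AC] R. Altmeyer and J. Chorowski, *Estimation error for occupation time functionals of stationary Markov processes*, arXiv:1610.05225.

[Bo] N. Bouleau, *On some errors related to the graduation of measuring instruments*, arXiv:math/0610355.

[BDG] O. Butkovsky, K. Dareiotis and M. Gerencsér, *Approximation of SDEs: a stochastic sewing approach*, Probab. Theory Related Fields 181 (2021).

[DGL] K. Dareiotis, M. Gerencsér and K. Lê, *A central limit theorem for the Euler method for SDEs with irregular drifts*, arXiv:2309.16339.

[DR] A. Debussche and M. Romito, *Existence of densities for the 3D Navier–Stokes equations driven by Gaussian noise*, Probab. Theory Related Fields 158 (2014).

[GK] Iu. Ganychenko and A. Kulik, *Rates of approximation of nonsmooth integral-type functionals of Markov processes*, arXiv:1503.05370.

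[H] M. Hirokane, *Asymptotic error distributions for Euler–Maruyama schemes with additive semimartingale noise*, arXiv:2610.20225.

[JJM] J. Jacod, A. Jakubowski and J. Mémin, *On asymptotic errors in discretization of processes*, Ann. Probab. 31 (2003).

[JP] J. Jacod and P. Protter, *Discretization of Processes*, Springer, 2012.

[JS] J. Jacod and A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.

[LZ] T. Lyons and W. Zheng, *A crossing estimate for the canonical process on a Dirichlet space and a tightness result*, Astérisque 157–158 (1988).

[M] T. Moritoki, *Strong rate of convergence for the Euler–Maruyama scheme of additive fractional SDEs with Lipschitz drift*, arXiv:2607.24166.

[R] M. Romito, *A simple method for the existence of a density for stochastic evolutions with rough coefficients*, Electron. J. Probab. 23 (2018).

[Ru] W. Rudin, *Functional Analysis*, 2nd ed., McGraw–Hill, 1991.
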